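# Exact lattice dynamics of II-VI materials and their alloys in the adiabatic bond charge model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the adiabatic bond charge model becomes exact for zincblende insulators when its short-range forces are allowed exponential tails. Four massless point charges per cell, in stable equilibrium, reproduce the adiabatic energy to all orders in the displacements, in compounds, alloys and superlattices alike. The result rests on a locality property of the electrons, which we prove for self-consistent tight-binding insulators and assume otherwise. Cutting off the short-range forces at a distance $R$ leaves errors exponentially small in $R$, whereas models without self-consistent charges generically err by a power of $R$. We also discuss which parameters of the model experiment can determine.

## I. INTRODUCTION

The adiabatic bond charge model (BCM) accounts for the phonons of group IV [1] and III-V [2] semiconductors by attaching one massless point charge to each bond. Rajput and Browne [3] carried it over to II-VI compounds and obtained good dispersion curves, elastic constants and specific heats with six parameters. Their fits leave errors of about 7% for the LO phonon of ZnTe at X and 11% for $c_{12}$ of CdTe. They traced the LO error to the neglect of core polarizability and suggested a charge form factor. They also found that the position of the bond charge (BC) is poorly determined, and recalled that earlier attempts had failed because the BC's were unstable.

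It has remained unclear whether such defects come from the point charges or merely from the forces chosen to act between them. The classic derivations of bond charge and shell models [4] approximate the dielectric matrix of the microscopic theory [5]. Modern *ab initio* interpolation treats the long-range forces by a multipole expansion, through dipoles [6] or through quadrupoles, octupoles and the leading dielectric dispersion [7], and so leaves power-law tails. Machine-learned potentials use charges that are either fixed by the local geometry [8] or found self-consistently [9,10].

Two recent studies are closest to ours. Thomas *et al.* [11] proved that tight-binding site energies are exponentially local functions of the positions and of features of the potential, the self-consistent state being recovered when the features are complete. Baldwin *et al.* [12] derived self-consistent charge models from density functional theory under explicit approximations. They left open whether the instability of the point charges seen in Ref. [10] is intrinsic.

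In this paper we show that no approximation is needed. The BCM, with its Coulomb part unchanged and with any position and charge of the BC's, represents the full anharmonic energy of an insulator exactly, and its BC's are stable. To our knowledge this has not been shown for any model with a fixed number of point charges per cell. The work is analytic, and we report no new fits.

Section II defines the model and states what is required of the solid. Section III proves the representation and compares its convergence with that of other models. Section IV deals with the parameters.

## II. ADIABATIC BOND CHARGE MODEL

We use a periodic zincblende supercell with any arrangement of species. Positive constants $C,c,\gamma$ may change from line to line but never depend on its size. In a relaxed alloy we label space so that the ions at rest occupy the ideal sites. Cell $l$ is centered on an anion at $\mathbf x_l$ and owns the four bonds of that anion, with directions $\mathbf n_1,\dots,\mathbf n_4$.

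Each ion has charge $2Ze$. Each bond carries a charge $-Ze$ at a fraction $(1+p)/2$ of its length from the cation, and Coulomb forces are divided by $\epsilon$. Let $s_l$ collect the changes of the four bond vectors, and $y_l$ the displacements of the four BC's relative to the anion. In a macroscopic field $\bar{\mathbf E}$ the energy of the model is

$$\min_y\,[\Phi_S(s,y)+\Phi_C(s,y,\bar{\mathbf E})],$$

where $\Phi_C$ is the electrostatic energy of the point charges. In Refs. [1–3], $\Phi_S$ is a sum of central and Keating terms. We require only that it be short ranged, in the following sense.

*Short-ranged functions.* A configuration $\xi$ assigns to each cell a vector $\xi_l$, which for a field is its square-integrable restriction to the cell. Put $|\xi|=\max_l\|\xi_l\|$ and $\|\xi\|^2=\sum_l\|\xi_l\|^2$. We call $\xi$ *small* if $|\xi|$ is below a threshold independent of the supercell. The threshold will be lowered finitely many times. A map $\Psi$ is *short ranged* if on small configurations it is bounded and smooth, with

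$$\left\|\frac{\partial^k\Psi_l}{\partial\xi_{m_1}\cdots\partial\xi_{m_k}}\right\|\le C_k\exp\left(-\gamma_k\max_i|l-m_i|\right),\qquad k\ge1. \tag{1}$$

An energy is short ranged if its gradient is. Sums and compositions preserve this property, and so do two further operations.

(a) *If a short-ranged linear operator $J$ has an inverse bounded in $\|\cdot\|$, the inverse is short ranged.* This is the Combes–Thomas argument [13]. With $\nu_l=|l-m|$, the operator $e^{\gamma\nu}Je^{-\gamma\nu}$ differs from $J$ by $O(\gamma)$ in norm, so its inverse is also bounded for small $\gamma$.

(b) *If $\Psi(\xi,\eta)$ is short ranged and vanishes at the origin, where $J=\partial\Psi/\partial\eta$ has a bounded inverse, then $\Psi=0$ has a unique small solution $\eta(\xi)$, which is short ranged.* By (a), $J^{-1}$ is bounded in $|\cdot|$, so $\eta\mapsto\eta-J^{-1}\Psi$ is a contraction. By Eq. (1) the Jacobian stays close to $J$ on small configurations, and (a) applies to it. Differentiating $\Psi=0$ repeatedly then gives each derivative of $\eta(\xi)$ as a finite sum of products of exponentially decaying kernels.

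In particular, let a short-ranged energy be stationary in $\eta$ at the origin, with Hessian $\ge c$ or $\le-c$. Then its extremum over small $\eta$ is short ranged.

*The Coulomb energy.* Spread each point charge uniformly over a ball, the balls being disjoint. This changes the energy by a constant. Let $\rho_0$ be the density at rest and $\mathbf E_0$ its periodic field, so that $\epsilon\nabla\cdot\mathbf E_0=4\pi\rho_0$.

As in Ref. [14], we use coordinates that move with the charges. If charge $j$ is displaced by $\mathbf z_j$, put $\chi(\mathbf x)=\mathbf x+\sum_j\mathbf z_j\vartheta_j(\mathbf x)$. Here $\vartheta_j$ is a smooth, compactly supported, lattice-periodic partition of unity, equal to 1 on ball $j$. Then $\nabla\chi$ involves only differences of nearby displacements, and is a local function of $s$ and $y$.

The electrostatic energy is the maximum over potentials of $\int[\rho\varphi-\epsilon|\nabla\varphi|^2/8\pi]$. Writing the field in the moving frame as $\mathbf E_0+\mathbf E$, we obtain $\Phi_C=\max_\varphi G_0(s,y,\bar{\mathbf E}-\nabla\varphi)$, with $\varphi$ periodic and

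$$G_0=\frac{\epsilon}{8\pi}\int\left[2\mathbf E_0\cdot(\mathbf E_0+\mathbf E)-(\mathbf E_0+\mathbf E)\cdot\mathsf m\,(\mathbf E_0+\mathbf E)\right]d^3x,\qquad \mathsf m=\det(\nabla\chi)\,(\nabla\chi^T\nabla\chi)^{-1}. \tag{2}$$

Dipole moments are measured from the state at rest. The functional $G_0$ is short ranged, and all long-range forces arise from the maximization.

*The solid.* We describe the solid in the same way, by its electric enthalpy $G(s,\mathbf E)$. Its adiabatic energy $\Phi(s,\bar{\mathbf E})$ is the value of $G(s,\bar{\mathbf E}-\nabla\varphi)$ at the self-consistent, that is stationary, potential. We call $(s,\bar{\mathbf E})$ *admissible* if $s$ and the self-consistent field are small. Our conditions are as follows.

**(A)** $G$ is short ranged, and at the origin $\partial G/\partial\mathbf E=0$ and $-4\pi\,\partial^2G/\partial\mathbf E^2\ge\epsilon_0>0$.

**(B)** For $s$ produced by periodic displacements, the harmonic part of $\Phi(s,0)$ is at least $c\|s\|^2$.

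Condition (B) is lattice stability. Condition (A) is the nearsightedness of an insulator [15], with Zener tunneling ignored: the electrons respond locally to the strain and the *total* field, with a positive dielectric operator. Only curl-free fields are physical, and any extension of $G$ to other fields that obeys (A) will serve. Under (A), the admissible states of each supercell include a neighborhood of the origin.

We now verify (A) for self-consistent-charge tight binding [16]. The Hamiltonian is $h(s)+V$, where $h$ has finite range and depends smoothly on the nearby bonds. The operator $h(0)$ includes the potential at rest and has a gap at the Fermi level. The net atomic charges fill balls carried by the atoms, and their field at rest is taken to be bounded. The on-site term $V_i$ is the change in electron potential energy averaged over ball $i$.

The enthalpy is then the sum of a short-ranged repulsion, of Eq. (2) for the net charges at rest with $\epsilon=1$, and of

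$$\mathcal E(s,V)-\sum_iV_in_i(0,0)=\mathcal E(s,0)+\int_0^1\!dt\int_0^1\!d\tau\sum_iV_i\,\partial_\tau n_i(\tau s,\tau tV). \tag{3}$$

Here $\mathcal E$ is the band energy, $n_i$ is the population of atom $i$, and we have used the Hellmann–Feynman theorem.

The occupied projector obeys $\partial_\tau\varrho=[A,\varrho]$ with $A=[\partial_\tau\varrho,\varrho]$ [17]. Hence $\partial_\tau n_i=\sum_jJ_{ij}$, where $J_{ij}=\mathrm{tr}(A_{ij}\varrho_{ji}-\varrho_{ij}A_{ji})=-J_{ji}$. The sum in Eq. (3) becomes $\frac12\sum_{ij}(V_i-V_j)J_{ij}$, which involves only differences of $V$.

In the term $(i,j)$, write each $V_k-V_i$ as a line integral of $e\mathbf E$ along a shortest segment, averaged over the ball. Pass it through a smooth saturating function that is the identity near zero and never exceeds a quarter of the gap. This leaves $G$ unchanged for all periodic potentials of small oscillation, and defines it for every $\mathbf E$.

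The projector is a contour integral of a resolvent, which decays exponentially by (a). A derivative with respect to a variable at $k$ inserts that site between resolvents, and therefore decays exponentially in $|k-i|$. The line integral to $k$ grows at most linearly in $|k-i|$ and involves no more distant cells. Thus $G$ is short ranged, and it has no term linear in $\mathbf E$ at $s=0$.

Finally, on periodic potentials the quadratic term of Eq. (3) at $s=0$ is

$$-\sum_{v,c}\frac{|\langle c|[h,V]|v\rangle|^2}{(E_c-E_v)^3},$$

summed over occupied and empty states. Since $[h,V]_{ij}=h_{ij}(V_j-V_i)$ is local in $\mathbf E$, this defines a nonpositive form for every field. It is short ranged, being a double contour integral of two resolvents. Substituting it for the quadratic term changes nothing on periodic potentials and gives (A), with $\epsilon_0=1$ on the ideal lattice. At $\bar{\mathbf E}=0$, therefore, the results below apply to these insulators with no locality assumption.

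## III. RESULTS AND DISCUSSION

**Result 1.** *Let the solid satisfy (A). For any $-1<p<1$, $Z\ne0$ and $0<\epsilon<\epsilon_0$, there is a short-ranged potential $\Phi_S(s,y)$ such that, for every admissible state and every small $y$,*

$$\Phi_S(s,y)+\Phi_C(s,y,\bar{\mathbf E})\ \ge\ \Phi(s,\bar{\mathbf E})+c\|y-y^*\|^2, \tag{4}$$

*with equality at a small $y^*=y^*(s,\bar{\mathbf E})$.*

The BC's thus have a unique stable equilibrium near their sites, at which the model has exactly the energy of the solid. One potential $\Phi_S$ gives the force constants of every order, the effective charges and the nonresonant Raman tensors. The bound on $\epsilon$ is no restriction at zero field, where only $Z^2/\epsilon$ enters.

The proof reduces both electrostatic problems to a lattice, shows that the BC's can control the lattice field, and obtains $\Phi_S$ by a Legendre transformation.

*Reduction to a lattice.* We split the potential into local averages and a remainder, as in block-spin and numerical homogenization methods [18]. Take a second partition of unity $\theta_l$, with $\theta_l=1$ on a small ball about $\mathbf x_l$. Call a periodic function *fine* if its mean over each of these balls vanishes. Every periodic potential is uniquely $\sum_l\phi_l\theta_l$ plus a fine function.

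Let $P$ be the orthogonal projector onto gradients of fine functions. To see that it is short ranged, write $P\mathbf F=\nabla\psi$ and put $\nu=\sum_l|l-m|\,\theta_l$. Since $\nu$ is constant on each ball, $e^{\gamma\nu}\psi$ and $e^{2\gamma\nu}\psi$ are fine. The Poincaré inequality in each cell gives $\|e^{\gamma\nu}\psi\|\le C\|e^{\gamma\nu}\nabla\psi\|$ for small $\gamma$. Inserting this in $(\nabla\psi-\mathbf F,\nabla(e^{2\gamma\nu}\psi))=0$ gives $\|e^{\gamma\nu}P\mathbf F\|\le C\|e^{\gamma\nu}\mathbf F\|$, as required.

Join $l$ and $m$ by an edge when the supports of $\theta_l$ and $\theta_m$ overlap. For edge fields $f_{lm}=-f_{ml}$ define the difference $d$ and the Whitney interpolation $W$ [19] by

$$(d\phi)_{lm}=\phi_m-\phi_l,\qquad Wf=\sum_{l,m}f_{lm}\,\theta_l\nabla\theta_m .$$

Then $Wd\phi=\nabla\sum_l\phi_l\theta_l$. For the uniform edge field $\bar f_{lm}=\bar{\mathbf E}\cdot(\mathbf x_m-\mathbf x_l)$, the field $W\bar f$ is $\bar{\mathbf E}$ plus a fine gradient. The fields $\bar{\mathbf E}-\nabla\varphi$ are therefore precisely the fields $W(\bar f-d\phi)+\nabla\psi$ with $\psi$ fine. By the Poincaré inequality, both parts are small when the field is.

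Define $g(s,f)$ and $g_0(s,y,f)$ by maximizing $G$ and $G_0$ over $\psi$ at the field $Wf+\nabla\psi$. Both are short ranged, by (b) applied to $G(s,Wf+P\mathbf F)-\frac12\|(1-P)\mathbf F\|^2$ and to its analog for $G_0$. We have

$$\Phi=\max_\phi g(s,\bar f-d\phi),\qquad \Phi_C=\max_\phi g_0(s,y,\bar f-d\phi). \tag{5}$$

The first maximum is over small fields. The second is unrestricted, since $g_0$ is a concave quadratic in $f$. With subscripts denoting derivatives, at the origin $g_f=g_{0,f}=0$ and

$$-g_{ff}\ge\frac{\epsilon_0}{4\pi}\Lambda,\qquad -g_{0,ff}=\frac{\epsilon}{4\pi}\Lambda,\qquad \Lambda=W^\dagger(1-P)W. \tag{6}$$

Let $Kf$ list the circulations of $f$ around all loops up to a fixed length, chosen so that these generate every loop of the infinite lattice. Then $Kd=0$ and $K\bar f=0$. At wave vector $\mathbf q\ne0$ the kernel of $K$ is spanned by $d(\mathbf q)$, and at $\mathbf q=0$ it consists of the uniform fields.

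The operator $\Lambda$ is positive on this kernel, because $\sum\phi_l\theta_l$ is not fine and because $(1-P)W\bar f=\bar{\mathbf E}$. Fourier transforms of periodic short-ranged operators are continuous on the compact Brillouin zone, so

$$\Lambda+K^\dagger K\ge c. \tag{7}$$

*Control of the field by the BC's.* Let $b=g_{0,fy}$ at the origin. If one BC moves by $\mathbf y$, the displacement field is $\mathbf U=\mathbf y\vartheta_j$, and $\mathsf m$ changes to first order by $\mathsf m_1=\nabla\cdot\mathbf U-\nabla\mathbf U-\nabla\mathbf U^T$. Integration by parts gives $\int\mathsf m_1\mathbf E_0=(4\pi/\epsilon)\int\rho_0\mathbf U$. The coupling to a uniform field is therefore

$$(\bar f,by)=-\frac{\epsilon}{4\pi}\int\bar{\mathbf E}\cdot\mathsf m_1\mathbf E_0=Ze\,\bar{\mathbf E}\cdot\mathbf y .$$

Thus $b^\dagger\bar f\neq0$ for $\bar{\mathbf E}\ne0$. Moreover, the sum of $b^\dagger(\mathbf q)d(\mathbf q)$ over the four BC's is $4iZe\,\mathbf q+O(q^2)$, which is nonzero for $0<q\le q_0$ with some $q_0>0$.

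To exclude zeros at larger $q$, replace $g_0(s,y,f)$ by $g_0(s,y,f+\mu\,d\kappa)$, where $\kappa_l=\sum_j\mathbf n_j\cdot\mathbf y_{lj}$. This merely shifts $\phi$, so Eqs. (5) and (6) are unchanged. It adds to $b^\dagger d$ the term

$$-\frac{\mu\epsilon}{4\pi}\,(d^\dagger\Lambda d)\,(\mathbf n_1,\dots,\mathbf n_4).$$

Since $\sum_j\mathbf n_j=0$, the sum over the four BC's is unaffected. For $q\ge q_0$, $d^\dagger\Lambda d$ is bounded below, so the new term dominates when $\mu$ is large. Fix such a $\mu$, and use $g_0$ and $b$ for the modified quantities. Now $b^\dagger$ is injective on the kernel of $K$ at every $\mathbf q$, and hence

$$M=bb^\dagger+K^\dagger K\ge c. \tag{8}$$

*The short-range potential.* Introduce an auxiliary variable $a$ on the loops, put $w=(y,a)$, and define

$$\Delta(s,w,f)=g(s,f)-g_0(s,y,f)-(a,Kf)-\tfrac12\|Kf\|^2 .$$

At the origin, $\Delta_f=0$, $\Delta_{ff}=-Q$ and $\Delta_{fw}=-B$. Here $Q\ge c$ by Eqs. (6) and (7) and $\epsilon<\epsilon_0$, while $B=(b,K^\dagger)$ satisfies $BB^\dagger=M$. The projector $\Pi=1-B^\dagger M^{-1}B$ onto the kernel of $B$ is short ranged by (a). We set

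$$U(s,w)=\max_f\Delta(s,w,f)+\tfrac12\|\Pi w\|^2,\qquad \Phi_S(s,y)=\min_aU(s,y,a). \tag{9}$$

The maximum runs over all small edge fields, with no constraint on their curl. By (b), $U$ is short ranged.

The Hessian of $U+g_0$ in $w$ at the origin is $B^\dagger Q^{-1}B+\Pi$, which is $\ge c$ by Eq. (8). Since $g_0$ does not contain $a$, and $U_a=0$ at the origin, (b) shows that $\Phi_S$ is also short ranged. The Hessian of $\Phi_S+g_0$ in $y$ is a Schur complement of the preceding one, so it too is $\ge c$. By Eq. (1) it remains uniformly positive for all small $s,y,f$.

Now take an admissible state, and let $f=\bar f-d\phi$ be its self-consistent edge field. Then $Kf=0$ and $d^\dagger g_f=0$. Equation (9) gives, for every small $y$,

$$\Phi_S(s,y)+g_0(s,y,f)\ge g(s,f)=\Phi(s,\bar{\mathbf E}). \tag{10}$$

To attain equality, solve $\Delta_f(s,B^\dagger\lambda,f)=0$ for an edge field $\lambda$. The Jacobian at the origin is $-M$, so (b) provides a small solution. Put $w^*=(y^*,a^*)=B^\dagger\lambda$. Then $\Pi w^*=0$, and $f$ maximizes the concave function $\Delta(s,w^*,\cdot)$. Hence $U(s,w^*)=g(s,f)-g_0(s,y^*,f)$, and Eq. (10) is an equality at $y^*$. By uniform convexity we may add $c\|y-y^*\|^2$ to its right side.

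Since $\Phi_C\ge g_0(s,y,f)$ by Eq. (5), inequality (4) follows. Lastly, apply $d^\dagger$ to $\Delta_f=0$ and use $Kd=0$. This gives $d^\dagger g_{0,f}=d^\dagger g_f=0$ at $y^*$. The same $f$ is thus self-consistent for the point charges, and $\Phi_C=g_0$ there. This proves Result 1.

A practical model needs a finite range. With $\xi=(s,y)$, the part of $\Phi_S$ beyond first order is

$$\sum_l\int_0^1\xi_l\cdot[\nabla_l\Phi_S(\tau\xi)-\nabla_l\Phi_S(0)]\,d\tau .$$

Define $\Phi_S^R$ by keeping the constant and linear terms and setting $\xi_m=0$ for $|m-l|>R$ in the $l$th term. Equilibrium and translation invariance are preserved.

**Result 2.** *Under (A) and (B), the truncated model is stable for large $R$. For any ionic masses, its ordered frequencies obey*

$$(1-\delta)\,\omega_n^2\le\omega_{n,R}^2\le(1+\delta)\,\omega_n^2,\qquad\delta=Ce^{-\gamma R}. \tag{11}$$

*In a perfect crystal, each $k$th derivative of the energy per cell with respect to $\bar{\mathbf E}$ and plane waves of $s$ has error $O(e^{-\gamma_kR})$, uniformly in the wave vectors.*

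Truncation leaves a Taylor coefficient of $\Phi_S$ unchanged if all its cells lie within $R$ of one another. Otherwise it multiplies the coefficient by a number between 0 and 1. By Eq. (1), the changes at order $k$, summed over all cells but one, are exponentially small.

Let $H(s,y)$ be the harmonic part of $\Phi_S+\Phi_C$ at zero field. By Eqs. (6) and (7), the linear response obeys $\|f\|\le C\|s\|$, and therefore $\|y^*\|\le C\|s\|$. Expanding Eq. (4) to second order and using (B) gives $H\ge c(\|s\|^2+\|y\|^2)$. It follows that $(1-\delta)H\le H_R\le(1+\delta)H$. Minimizing over $y$ and applying the min-max principle proves stability and Eq. (11).

For the last statement, the energy is the stationary value of $\Phi_S+g_0$ in $y$ and in the gradient part of $f$. Its derivatives are finite sums of tree diagrams. The vertices are Fourier transforms of summable Taylor coefficients, and each line is the inverse Hessian at one wave vector. The diagonal blocks of this Hessian are $\ge c$ and $\le-c$, so its inverse is uniformly bounded. Truncation changes each vertex and line by an exponentially small amount, which proves Result 2.

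The error in Eq. (11) is relative, so it also controls the sound velocities. The heat capacity of a mode decreases with $\omega/T$, so at every temperature the harmonic specific heat satisfies

$$c_V\!\left(T/\sqrt{1+\delta}\right)\le c_{V,R}(T)\le c_V\!\left(T/\sqrt{1-\delta}\right).$$

For comparison, consider models without self-consistent charges. Suppose that their force constants between cells separated by $|\mathbf x|>R$ are the values of a function $F_R$ with

$$(\nabla^2)^kF_R=0,\qquad |F_R|\le CR^m, \tag{12}$$

for fixed $k$ and $m$. Rigid ions with any localized form factor, multipoles of any order [6], and charges fixed by the local geometry [8] have $k=1$. The dielectric dispersion term of Ref. [7] has $k=2$. Ewald remainders decay faster than any power and play no role.

In an infinite perfect crystal obeying (A), eliminating $\phi$ from the harmonic part of $g$ gives the cation $xx$ element of the force-constant matrix as

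$$D(\mathbf q)=N(\mathbf q)+|r(\mathbf q)|^2/L(\mathbf q).$$

The functions $N,r,L$ are periodic and analytic, and $L\propto-d^\dagger g_{ff}d$ is positive for $\mathbf q\neq0$. By cubic and time-reversal symmetry we may normalize $L=q^2+L_4(\mathbf q)+O(q^6)$, with $L_4$ quartic. The linear part of $r$ is proportional to $Z^*q_x$, where $Z^*$ is the Born charge. Generically $L_4$ contains the cubic harmonic and is not divisible by $q^2$, which means that the dielectric dispersion is anisotropic.

**Result 3.** *If $Z^*\ne0$ and $q^2$ does not divide $L_4$, every family of models obeying Eq. (12) has $\sup_{\mathbf q}|D_R-D|\ge cR^{-2k}$ for large $R$.*

We use a scaling argument familiar from approximation theory. Let $\zeta$ be smooth and supported in $2<|\mathbf x|<3$, and sum the force constants against $[(\nabla^2)^k\zeta](\mathbf x/R)$ over the lattice. By Poisson summation the sum is

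$$I[D]=\int\frac{d^3q}{(2\pi)^3}\,D(\mathbf q)\,R^3(-R^2q^2)^k\,\hat\zeta(R\mathbf q),\qquad |I[D]|\le C\sup|D| .$$

For the model, interior estimates for Eq. (12) show that the $n$th derivatives of the summand are $O(R^{m-n})$. The sum therefore equals the corresponding integral up to terms smaller than any power of $R$. That integral vanishes on integration by parts.

For the solid, $q^{2k}/L$ differs from $(q^2-L)^k/L$ by an analytic function. Near the origin, then, $q^{2k}D$ is analytic apart from a nonzero multiple of $Y=L_4^kq_x^2/q^2$ and a remainder $O(q^{4k+1})$. The function $Y$ is homogeneous of degree $4k$. It is not a polynomial, since $q^2$ is irreducible and divides neither factor. Its Fourier transform is thus not confined to the origin, and by homogeneity we can choose $\zeta$ with $\int Y\hat\zeta\ne0$.

The analytic part contributes less than any power of $R$, because $\hat\zeta$ decays rapidly and all its moments vanish. The remainder contributes $O(R^{-2k-1})$, and $Y$ contributes a nonzero multiple of $R^{-2k}$. Hence $|I[D]-I[D_R]|\ge cR^{-2k}$, which proves Result 3. Table I summarizes the comparison.

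**TABLE I.** Error in the dynamical matrix of a generic crystal when the short-range forces extend to $R$.

| Treatment of long-range forces | Error |
|---|---|
| Rigid ions, multipoles [6], or locally determined charges [8] | $\ge cR^{-2}$ |
| Multipoles with leading dielectric dispersion [7] | $\ge cR^{-4}$ |
| Four adiabatic bond charges per cell | $\le Ce^{-\gamma R}$ |

For ZnS, ZnSe, ZnTe and CdTe, granted (A), the LO discrepancy of Ref. [3] is therefore a limitation of the six-parameter form of $\Phi_S$. Core polarizability and form factors can be absorbed exactly into the short-range forces. Bulk HgTe and HgSe are not covered, since they have no gap and (A) fails.

## IV. TRENDS IN PARAMETERS

Result 1 holds for every $p$ and every $Z^2/\epsilon$. Consequently no measurement of adiabatic lattice dynamics, harmonic or anharmonic, can determine either parameter unless $\Phi_S$ is restricted. It has long been known that frequencies alone do not fix the force constants [20]. The present ambiguity is of a different kind, since it leaves all the ionic force constants unchanged. It is consistent with the satisfactory fits found in Ref. [3] for $p$ from $1/3$ to $0.55$. Our constants do depend on $p$ and $Z^2/\epsilon$, so a good choice may still shorten the range needed in practice.

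Equation (4) also shows that no degree of bond asymmetry forces the BC's to be unstable. This bears on the question raised in Ref. [12]: near a state obeying (A), instability is not intrinsic to models that minimize over massless point charges. Our charges, however, need not coincide with the Wannier centers used in Ref. [10].

The dependence on composition is local. Let two solids have enthalpies $G$ and $G'$, with the gradient of $G'-G$ decaying exponentially away from some set of cells. All the functionals $G+\tau(G'-G)$, $0\le\tau\le1$, obey (A), and $B$ and $\Pi$ are common to them. Since $\Phi_S$ is a stationary value,

$$\partial_\tau\Phi_S(s,y)=(G'-G)\big(s,\mathbf E_\tau(s,y)\big),$$

where $\mathbf E_\tau$ is the short-ranged stationary field in the construction (9). By the chain rule, the gradient of $\Phi_S'-\Phi_S$ also decays exponentially away from that set.

The potential near a bond thus depends only on the electronic response near that bond, which includes any effect of the local static strain and field. This supports transferring parameters between compounds, superlattices and alloys such as Cd$_x$Hg$_{1-x}$Te in its gapped range. The guaranteed decay rate decreases as the gap closes, so longer ranges should be expected toward the mercury-rich side.

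## V. SUMMARY AND CONCLUSION

We have shown that the adiabatic bond charge model is an exact representation of the lattice dynamics of nearsighted zincblende insulators, ordered or disordered, to all orders in the displacements. Four point charges per cell suffice, at any position along the bonds, and they are stable. Finite-range versions converge exponentially in the frequencies and specific heat and, for perfect crystals, in the anharmonic and optical couplings. Multipole interpolation and locally determined charges generically cannot reach this rate.

The price is more than six parameters, of order $R^3$ per cell in the harmonic part, and we have not determined them for a particular compound. Condition (A) is proved for self-consistent tight binding at zero macroscopic field and is assumed for Kohn–Sham theory. The permitted amplitude of strain and field is independent of system size, but we have not estimated it numerically. We have not imposed rotational or point-group symmetry on $\Phi_S$ separately. These symmetries hold exactly for the relaxed energy, and to exponential accuracy for its Taylor coefficients after truncation.
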